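\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setenumerate[0]{label=(\alph*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\GC}{\operatorname{GC}}
\newcommand{\Y}{\operatorname{Y}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Many robots moving geodesically on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the geodesic complexity of the ordered $n$-point $\eps$-configuration space of any graph with an essential vertex grows linearly with $n$ in the $\ell_2$ metric, although its topological complexity is bounded. If some shortest path in the graph passes through two essential vertices, the geodesic complexity lies between $2n-8$ and $2n$. In the $\ell_1$ metric we determine, for every tree, the order of growth of the number of rules needed to move $n$ labeled points along nearly shortest paths. It is bounded for star graphs and is of order $n^{3/4}$ for trees with at least two essential vertices.
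\end{abstract}

\maketitle

\section{Introduction and statement of results}

A motion planner on a space $X$ selects a path between every two points of $X$. Unless $X$ is contractible, the selection cannot be continuous, and the planner has to be assembled from several continuous rules. Farber's \emph{topological complexity} $\TC(X)$ is the least $k$ for which $k+1$ rules suffice \cite{Farber}. Recio-Mitter's \emph{geodesic complexity} $\GC(X)$ is the corresponding number when only shortest paths may be used \cite{RM}. It will be useful to allow a small error as well.

\begin{definition}
Let $X$ be a length space and $\eta\ge0$. A path in $X$ is an \emph{$\eta$-geodesic} if its length exceeds the distance between its endpoints by at most $\eta$. Let $\GC_\eta(X)$ be the least $k$ such that $X\times X$ can be partitioned into Euclidean Neighborhood Retracts (ENRs) $E_0,\dots,E_k$, on each of which an $\eta$-geodesic from $a$ to $b$ can be chosen continuously in $(a,b)$, for the compact-open topology. Then $\GC(X)=\GC_0(X)$, and we put
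\[
\GC_+(X)=\sup_{\eta>0}\GC_\eta(X).
\]
\end{definition}

Thus $\TC\le\GC_+\le\GC$. The number $\GC_+$ is meaningful even when shortest paths do not exist. It is a variant of an invariant introduced for that purpose by Davis \cite{Dnon}.

Our subject is the motion of $n$ labeled robots on a network of tracks \cite{G}. Throughout, $G$ is a finite connected metric graph with path metric $d$ and without vertices of degree two. A vertex is \emph{essential} if its degree is at least three. We write $m$ for the number of essential vertices and assume $m\ge1$. The \emph{ordered configuration space} and the \emph{ordered $\eps$-configuration space} are
\begin{align*}
\F=F(G,n)&=\{a\in G^n \mid a_i\ne a_j \text{ for } i\ne j\},\\
\F_\eps=F_\eps(G,n)&=\{a\in G^n \mid d(a_i,a_j)\ge\eps \text{ for } i\ne j\}.
\end{align*}
Lengths of paths are measured with one of the metrics
\[
\ell_1(a,b)=\sum_i d(a_i,b_i),\qquad \ell_2(a,b)=\Big(\sum_i d(a_i,b_i)^2\Big)^{1/2},
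\]
and the distance between two configurations is the infimum of the lengths of the paths joining them inside the configuration space.

The topological complexity of these spaces stops growing as robots are added. Farber showed that $\TC(\F)\le 2m$ and conjectured equality when $m\ge2$ and $n\ge2m$ \cite{Far2}, and Knudsen proved the conjecture \cite{K}. Their geodesic complexity was first studied by Davis, Harrison and Recio-Mitter \cite{DHR}. They proved that $\GC=\TC$ for two labeled robots on a star graph in both metrics, and for two unlabeled robots on a tree in the $\ell_1$ metric. Davis found the same equality for other two-point configuration spaces \cite{D,Dnon}. The two invariants do differ on some other spaces, such as the surfaces of the cube and the octahedron \cite{RM,Dcube,FR}. For three or more labeled robots on a graph, we know of no earlier lower bound for $\GC$ other than $\TC$.

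Our first result shows that geodesic complexity never stabilizes, and determines it up to an additive constant of $8$ for most graphs.

\begin{thm}\label{thm:l2}
Let $n\ge1$, and let $\eps>0$ be sufficiently small in terms of $G$ and $n$.
\begin{enumerate}
\item For every $G$,
\[ n-2\le\GC(\F_\eps,\ell_2)\le 2n. \]
\item If some shortest path in $G$ has two essential vertices in its interior, then
\[ 2n-8\le\GC(\F_\eps,\ell_2)\le 2n. \]
If both vertices have degree at least four, the lower bound improves to $2n-4$.
\end{enumerate}
The same bounds hold for $\GC_+(\F_\eps,\ell_2)$.
\end{thm}

In particular $\GC>\TC$ on every graph once $n\ge2m+3$. On the $\Y$-graph, five robots suffice.

\begin{remark}
The hypothesis of (b) holds whenever $m\ge2$ and no two vertices are joined by three edges of equal length. This includes all trees with $m\ge2$. To see this, take a shortest edge joining two distinct essential vertices. The shortest paths between these vertices are single edges, and there are at most two of them. We may therefore prolong our edge at both ends into edges which are not among these. A sufficiently short prolongation is still a shortest path.
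\end{remark}

In the $\ell_1$ metric, where the cost of a motion is the total distance traveled, a different growth rate appears.

\begin{thm}\label{thm:l1}
Let $G$ be a tree and $n\ge3$.
\begin{enumerate}
\item If $m=1$, then $\GC_+(\F,\ell_1)=\TC(\F)=2$.
\item If $m\ge2$, then
\[ \tfrac1{216}\,n^{3/4}\le\GC_+(\F,\ell_1)\le 52\,m^2\,n^{3/4}. \]
\item If $m\ge2$ and $\eps>0$ is sufficiently small in terms of $G$ and $n$, then
\[ \tfrac1{216}\,n^{3/4}\le\GC(\F_\eps,\ell_1)\le2n. \]
\end{enumerate}
\end{thm}

An example explains Theorem \ref{thm:l2}. A convoy of $N$ fast robots drives through a vertex, while a slow robot waits on a side edge for a chance to cross. The slow robot must choose one of $N+1$ gaps in the traffic. A short gap forces it to sprint, which is expensive in the $\ell_2$ metric. As the spacing of the convoy varies over an $N$-simplex, the $j$th gap is never chosen on the facet where it is shortest, and a covering argument shows that $N+1$ rules are needed. With two vertices, we arrange for the choice at the first to depend on the initial positions of the convoy, and the choice at the second on its final positions. This doubles the bound.

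The lower bounds for $\GC$ in \cite{RM,Dcube,FR} rest on a description of the geodesics near a chain of strata of the cut locus. We replace this by a criterion which needs only rough estimates of lengths (Lemma \ref{lem:kkm}), and we never determine the $\ell_2$-geodesics. The topology behind the criterion is the classical degree argument for the Knaster--Kuratowski--Mazurkiewicz theorem; see \cite{Kar} for products of simplices. A simplex of subdivisions of an interval is used in a similar way in fair division \cite{Su}.

The exponent in Theorem \ref{thm:l1} is arithmetic in origin. A tie between two optimal strategies on an edge is described by a triple of integers. There are about $s^3$ triples of size at most $s$, and realizing all of them takes about $s^4$ robots. This count is in the spirit of Jarn\'ik's count of lattice points on a convex curve \cite{J}.

\begin{remark}
The proof of the lower bounds in Theorem \ref{thm:l2} works for $\eps\le c\,n^{-6}$, with $c>0$ depending only on $G$. We do not determine the best coefficient of $n$ in Theorem \ref{thm:l2}(a) for star graphs, nor the order of growth in Theorem \ref{thm:l1}(c).
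\end{remark}

\section{The proof of Theorem \ref{thm:l2}: Geodesic motion planning in the $\ell_2$ metric}

\subsection{General bounds}
The results of this subsection apply to both metrics. Subdivide $G$ so that it is simplicial and each closed edge is isometrically embedded. The function $\psi(a)=\min_{i\ne j}d(a_i,a_j)$ is piecewise linear (for $n=1$ take $\psi=1$). Triangulate $G^n$ so that each simplex lies in a product of edges and $\psi$ is affine on it.

\begin{lem}\label{lem:retract}
For small $\eps$, the space $\F_\eps$ is a deformation retract of $\F$. In particular it is path connected and $\TC(\F_\eps)=\TC(\F)$.
\end{lem}

\begin{proof}
Take $\eps$ less than every positive value of $\psi$ at a vertex of the triangulation. A point of a simplex with $0<\psi<\eps$ lies on a unique segment from the face where $\psi=0$ to the opposite face. Slide it along this segment until $\psi=\eps$. The space $\F$ is path connected because $G$ has an essential vertex \cite{Far2}.
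\end{proof}

The following proposition verifies for these spaces the dimension bound asked about in \cite[Question 1]{RM}.

\begin{prop}\label{prop:upper}
If $\F_\eps$ is path connected, then $\GC(\F_\eps)\le2n$ in both metrics.
\end{prop}

\begin{proof}
Intersecting $\F_\eps$ with the simplices writes it as a union of compact convex polytopes $Q_1,\dots,Q_J$. In each of these, a straight segment realizes the distance in $G^n$ between its endpoints. Given a path, choose a polytope containing its initial point, and replace the path up to its last visit to that polytope by a segment. If the path is not finished, the point reached lies in another polytope which is visited later, and we repeat. No polytope is used twice. Thus every path can be replaced, without increasing its length, by a broken line of $J$ possibly degenerate segments, each lying in one polytope.

These broken lines form a compact semialgebraic set, on which length is continuous and semialgebraic. Hence every pair of points is joined by a shortest broken line, and the shortest ones form a semialgebraic set. We now use three standard facts \cite[Chapters 3, 6 and 8]{vdD}. A semialgebraic surjection has a semialgebraic section. A semialgebraic map is continuous on each piece of some finite semialgebraic partition. A compact semialgebraic set has a triangulation compatible with any such partition.

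We obtain a triangulation of $\F_\eps\times\F_\eps$ with a continuous choice of shortest broken line on each open simplex. Parametrize these lines at constant speed, and let $E_i$ be the union of the open $i$-simplices, for $0\le i\le 2n$. Each of these simplices is open and closed in $E_i$. So $E_i$ is an ENR and the choice is continuous on it.
\end{proof}

All our lower bounds come from the next lemma.

\begin{lem}\label{lem:kkm}
Let $P$ be a convex polytope, $\iota:P\to X\times X$ a continuous map, and $\eta\ge0$. Let $\mathcal G$ be the space of pairs $(z,\gamma)$, where $z\in P$ and $\gamma$ is an $\eta$-geodesic with endpoints $\iota(z)$. Suppose that $\tau$ is a locally constant map from $\mathcal G$ to the vertices of $P$, and that $\tau(z,\gamma)$ lies in every face of $P$ containing $z$. Then $\GC_\eta(X)\ge\dim P$.
\end{lem}

\begin{proof}
Suppose $E_0,\dots,E_k$ cover $X\times X$ and carry continuous choices $\sigma_i$ of $\eta$-geodesics. Put $P_i=\iota^{-1}(E_i)$. For a vertex $v$, the set
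\[
P_{i,v}=\{z\in P_i\mid \tau(z,\sigma_i(\iota(z)))=v\}
\]
is open and closed in $P_i$. It is contained in the open set $O_v$ obtained from $P$ by removing the faces which do not contain $v$. With the convention $\dist(z,\emptyset)=\infty$, let
\[
U_{i,v}=\{z\in O_v\mid \dist(z,P_{i,v})<\dist(z,P_i\setminus P_{i,v})\}.
\]
This open set contains $P_{i,v}$, and for fixed $i$ the sets $U_{i,v}$ are pairwise disjoint. So the $U_{i,v}$ cover $P$, and no point lies in more than $k+1$ of them.

Take a subordinate partition of unity $\phi_{i,v}$ and put $f(z)=\sum_{i,v}\phi_{i,v}(z)\,v$. Since $U_{i,v}\subset O_v$, the map $f$ sends each face of $P$ into itself. Its restriction to $\partial P$ is therefore homotopic to the identity, so $f$ is onto. But its image lies in a finite union of convex hulls of at most $k+1$ points. Hence $k\ge\dim P$.
\end{proof}

We write points of the simplex $\Delta^N$ as $\lambda=(\lambda_0,\dots,\lambda_N)$ and number its vertices $0,\dots,N$. The vertex $j$ lies in every face containing $\lambda$ exactly when $\lambda_j>0$. For a product of simplices, this condition is to be checked in each factor.

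\subsection{A convoy and two gates}\label{sec:convoy}
For the rest of this section we use the $\ell_2$ metric. Choose a shortest path $\Gamma$ in $G$ with two interior points $u$ and $w$, where $u$ is an essential vertex. For part (b) of Theorem \ref{thm:l2}, we take $w$ to be essential too and put $g=2$. For part (a), we take $w$ to be a point of an edge close to $u$ and put $g=1$.

After rescaling $G$ and shortening $\Gamma$, we identify $\Gamma$ isometrically with $[-\rho,1+\rho]$, where $u=0$ and $w=1$. We take $\rho\le\frac14$ so small that the closed $\rho$-balls about $u$ and $w$ are isometric to stars with arms of length $\rho$. The arms not contained in $\Gamma$ are \emph{side arms}. The \emph{depth} of a point on an arm is its distance from the center.

Given $N\ge1$, fix constants
\begin{equation}\label{eq:constants}
K=24N+420,\qquad \delta=\frac{\rho}{8K^3},\qquad 0<\eps\le\delta^2.
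\end{equation}

The \emph{convoy} consists of robots $1,\dots,N$. For $\lambda,\mu\in\Delta^N$ and $0\le i\le N$, let
\[
\alpha_i=\sum_{j<i}\Big(\frac1K+K\lambda_j\Big),\qquad
\beta_i=\sum_{j<i}\Big(\frac1K+K\mu_j\Big).
\]
These numbers are at most $2K$. Robot $i$ starts at the point $-\delta\alpha_i$ of $\Gamma$, and its target is $1+\delta\beta_{N+1-i}$. In uniform motion along $\Gamma$ during the time interval $[0,1]$, it would have speed $v_i$ and pass $u$ at time $t_i$, where
\[
v_i=1+\delta\alpha_i+\delta\beta_{N+1-i},\qquad t_i=\delta\alpha_i/v_i.
\]
Since $1\le v_i\le1+4K\delta$, we have
\begin{equation}\label{eq:nominal}
|t_i/\delta-\alpha_i|\le8K^2\delta\le\frac1{4K}.
\end{equation}

The \emph{gate} at $u$ consists of a robot called the \emph{courier} and possibly a second robot, its \emph{partner}.
\begin{itemize}
\item If $u$ has degree at least four, there is no partner. The courier starts at depth $\eps$ on one side arm, and its target is at depth $\eps/\delta$ on another.
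\item If $u$ has degree three, both robots start and finish on the unique side arm. The courier goes from depth $\eps$ to depth $\eps/\delta$, and the partner goes from depth $2\eps$ to depth $\eps$.
\end{itemize}
If $g=2$, we also place a gate at $w$, defined in the same way but with starts and targets interchanged. Reversing both time and $\Gamma$ then exchanges the roles of $(u,\lambda)$ and $(w,\mu)$. If $g=1$, there is no gate at $w$ and we keep $\mu$ fixed.

Let $n$ be the total number of robots. Since $\delta/K\ge\eps$, we have defined a continuous map
\[
\iota:(\Delta^N)^g\to\F_\eps\times\F_\eps.
\]

The \emph{energy} of a Lipschitz path on $[0,1]$ is the integral of its squared speed. It is at least the square of the length, with equality at constant speed. Covering a distance $x$ in a time $t$ takes energy at least $x^2/t$. In the $\ell_2$ metric, the energy of a motion is the sum of the energies of the robots.

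\begin{lem}\label{lem:budget}
Put $W=K\eps^2/(2\delta)$. For sufficiently small $\eta>0$, every constant-speed $\eta$-geodesic with endpoints in the image of $\iota$ has energy at most
\[
\sum_{i=1}^N v_i^2+g\,\frac{\eps^2}{\delta^2}+W.
\]
\end{lem}

\begin{proof}
We construct a path for comparison. The convoy moves uniformly along $\Gamma$, so its robots stay at least $\delta/K$ apart. One of the $N+1$ intervals $[3h\delta,(3h+3)\delta)$, $0\le h\le N$, contains none of the times $t_i$. During its middle third, every convoy robot is at distance at least $\delta$ from $u$. The gate at $u$ waits until then and uses this middle third for the following maneuver.

If $u$ has degree at least four, the courier crosses to depth $\eps$ on its target arm. If $u$ has degree three, there are four successive moves. The courier goes to $-\eps\in\Gamma$, the partner goes to $\eps\in\Gamma$, the courier goes to depth $2\eps$ on the side arm, and the partner goes to its target. The maneuver has length at most $10\eps$, so at constant speed it takes energy at most $100\eps^2/\delta$.

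The courier then moves uniformly to its target, arriving at time $1$. This takes energy at most
\[
\frac{\eps^2/\delta^2}{1-(3N+2)\delta}\le\frac{\eps^2}{\delta^2}+(6N+4)\frac{\eps^2}{\delta}.
\]
The gate robots are within $2\eps$ of $u$ during the maneuver, and are at distance at least $\eps$ from $\Gamma$ at all other times. So the required separation is maintained. A gate at $w$ is treated in the same way in reversed time.

The squared distance between the endpoints is therefore at most
\[
\sum_i v_i^2+g\,\frac{\eps^2}{\delta^2}+(12N+208)\frac{\eps^2}{\delta}.
\]
Since $W=(12N+210)\eps^2/\delta$ and these distances are bounded, the lemma follows.
\end{proof}

\subsection{The type of a geodesic}
Fix $\eta$ as in Lemma \ref{lem:budget}, and let $\gamma$ be an $\eta$-geodesic with endpoints in the image of $\iota$. In all estimates we parametrize $\gamma$ at constant speed.

Convoy robot $i$ has energy at least $v_i^2$. So the gate robots together have energy at most $2\eps^2/\delta^2+W<4\delta^2$. Each of them therefore travels less than $2\delta$, and stays within $3\delta<\rho$ of its vertex.

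Call a courier \emph{free} if it lies on its open target arm and has no partner at a greater depth on that arm. Among configurations in which the gate robots lie in the open $\rho$-ball and the courier is not at the vertex, being free is an open and closed condition. The courier at $u$ is not free at time $0$ and is free at time $1$. It must therefore visit $u$, so its energy is at least $\eps^2/\delta^2$. The same is true of a courier at $w$. Lemma \ref{lem:budget} now gives
\begin{equation}\label{eq:individual}
\text{energy of robot } i\le v_i^2+W,\qquad
\text{energy of a courier}\le\frac{\eps^2}{\delta^2}+W.
\end{equation}

\begin{lem}\label{lem:passage}
Let $1\le i\le N$. Robot $i$ visits $u$, and every time $s$ at which it does so satisfies
\[
|s/\delta-\alpha_i|<\frac1{2K}.
\]
The courier at $u$ is free either at all of these times or at none of them.
\end{lem}

\begin{proof}
By \eqref{eq:individual}, robot $i$ travels a distance at most $v_i+W/2<v_i+\eps$. It has to leave the arc $(-\rho,0)$ through one of its ends. If it visited $-\rho$, it would still be more than $v_i+\rho/2$ away from its target, since $\Gamma$ is a shortest path. Hence it visits $u$.

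If it does so at time $s$, its energy is at least
\[
\frac{v_i^2t_i^2}{s}+\frac{v_i^2(1-t_i)^2}{1-s}
=v_i^2+\frac{v_i^2(s-t_i)^2}{s(1-s)}\ge v_i^2+4(s-t_i)^2.
\]
Thus $(s-t_i)^2\le W/4\le K\delta^3/8\le\delta^2/(16K)^2$. Together with \eqref{eq:nominal}, this gives the stated estimate.

The distances traveled by robot $i$ before its first visit and after its last visit add up to at least $v_i$. Between these visits it therefore travels less than $\eps$. So the courier cannot be at $u$ in this period, and whether it is free does not change.
\end{proof}

Let $s_i$ be the time of the first visit of robot $i$ to $u$, and put $s_0=0$ and $s_{N+1}=1$. Since $\alpha_{i+1}-\alpha_i\ge1/K$ for $0\le i<N$, Lemma \ref{lem:passage} gives $s_0<s_1<\dots<s_{N+1}$.

\begin{definition}
The \emph{type} of $\gamma$ at $u$ is the largest $j\in\{0,\dots,N\}$ such that the courier at $u$ is not free at time $s_j$.
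\end{definition}

The type does not depend on the parametrization of $\gamma$.

\begin{prop}\label{prop:type}
The type at $u$ is a locally constant function of $\gamma$. If it equals $j$, then $\lambda_j>0$.
\end{prop}

\begin{proof}
Suppose that $\gamma_r\to\gamma$ uniformly, where all of these paths are $\eta$-geodesics with endpoints in the image of $\iota$, parametrized in any way. Fix $i$, and choose for each $r$ a time at which robot $i$ is at $u$ along $\gamma_r$. Along any subsequence for which these times converge, the corresponding configurations converge to a configuration on $\gamma$ with robot $i$ at $u$. There the courier is not at $u$. So, for large $r$ in the subsequence, it is free in the configuration on $\gamma_r$ if and only if it is free in the limit. By the last statement of Lemma \ref{lem:passage}, applied for each $i$, the paths $\gamma_r$ and $\gamma$ have the same type for all large $r$.

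Now let $\gamma$ have type $j$. The courier is not free at time $s_j$ and is free at time $s_{j+1}$, so it is at $u$ at some time $s\in(s_j,s_{j+1})$. At time $s_j$ its distance from $u$ is at least $\eps$. Its energy is therefore at least
\[
\frac{\eps^2}{s-s_j}+\frac{\eps^2/\delta^2}{1-s}
\ge\frac{\eps^2}{s_{j+1}-s_j}+\frac{\eps^2}{\delta^2}(1+s_j).
\]
Comparison with \eqref{eq:individual} yields
\begin{equation}\label{eq:gap}
\frac{\delta}{s_{j+1}-s_j}+\frac{s_j}{\delta}\le\frac K2.
\end{equation}
Suppose $\lambda_j=0$. If $j<N$, then $\alpha_{j+1}-\alpha_j=1/K$, so $s_{j+1}-s_j<2\delta/K$ by Lemma \ref{lem:passage}. If $j=N$, then $\alpha_N=K+N/K$, so $s_N/\delta>K$. Both cases contradict \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:l2}]
The upper bounds follow from Lemma \ref{lem:retract} and Proposition \ref{prop:upper}. For the lower bounds, use the construction of Section \ref{sec:convoy}, with $N$ equal to $n$ minus the number of gate robots. There is nothing to prove unless $N\ge1$.

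If $g=1$, Proposition \ref{prop:type} says that the type at $u$ satisfies the hypothesis of Lemma \ref{lem:kkm} on $\Delta^N$. If $g=2$, reversing time gives also a locally constant type $j'$ at $w$, with $\mu_{j'}>0$. The pair of types then satisfies the hypothesis on $\Delta^N\times\Delta^N$. In both cases
\[
\GC(\F_\eps,\ell_2)\ge\GC_+(\F_\eps,\ell_2)\ge\GC_\eta(\F_\eps,\ell_2)\ge gN.
\]
A gate uses two robots at a vertex of degree three and one robot otherwise, which gives the stated bounds.
\end{proof}

\section{The proof of Theorem \ref{thm:l1}: Motion planning on trees in the $\ell_1$ metric}

In this section $G$ is a tree and we use the $\ell_1$ metric. Let $V$ be the set of essential vertices. By an \emph{edge} we now mean a component of $G\setminus V$. We identify each of the $m-1$ \emph{inner} edges with an interval $(0,L)$, and each \emph{leaf} edge with an interval $(0,L]$. The component of $G\setminus e$ containing the end $0$ of an edge $e$ is said to lie to the \emph{left} of $e$. The other component, if there is one, lies to the \emph{right}.

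A \emph{cell} of $\F$ is the set of configurations obtained by prescribing the edge or essential vertex occupied by each robot, and the order of the robots on each edge. Cells are convex in the edge coordinates.

\subsection{Distances in $\F$}
Point robots can be reordered near an essential vertex at arbitrarily small cost. As a result, the distance from $a$ to $b$ can be computed one edge at a time.

Fix an edge $e$ of length $L$. Let $x_1<\dots<x_p$ be the starts $a_i$ lying on $e$, and let $y_1<\dots<y_q$ be the targets $b_i$ lying on $e$. Let $A_k$ be the set of robots which start to the left of $e$ or at one of $x_1,\dots,x_k$. Let $B_l$ be the set of robots whose target is to the left of $e$ or is one of $y_1,\dots,y_l$.

\begin{definition}
A \emph{choice} on $e$ is a triple $(k,l,h)$ of nonnegative integers such that:
\begin{itemize}
\item $k+h\le p$ and $l+h\le q$, with equality in both if $e$ is a leaf edge;
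\item if $h\ge1$, then $A_{k+i}=B_{l+i}$ for $0\le i\le h$.
\end{itemize}
Its \emph{cost} is
\begin{equation}\label{eq:cost}
\begin{split}
\sum_{i\le k}x_i+\sum_{j\le l}y_j&+\sum_{i=1}^h|x_{k+i}-y_{l+i}|\\
&+\sum_{i>k+h}(L-x_i)+\sum_{j>l+h}(L-y_j)+L\,|A_k\mathbin{\triangle}B_l|.
\end{split}
\end{equation}
A \emph{plan} consists of a choice on every edge, and its cost is the sum of their costs.
\end{definition}

The meaning of a choice is that the first $k$ robots on $e$ leave by the left end, the next $h$ \emph{stay} on $e$, and the rest leave by the right end. The first $l$ targets are reached from the left end, and the last $q-l-h$ from the right end. The set of plans depends only on the cells containing $a$ and $b$.

\begin{lem}\label{lem:plans}
The distance from $a$ to $b$ in $\F$ is the least cost of a plan. More precisely:
\begin{enumerate}
\item Every path from $a$ to $b$ determines a plan, and the total distance traveled on each edge is at least the cost of the choice there.
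\item Given a product $Z$ of two cells, a plan on $Z$, and $\eta>0$, there are paths from $a$ to $b$ depending continuously on $(a,b)\in Z$ whose lengths exceed the cost of the plan by at most $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $k$ be the number of robots which start on $e$ and first leave it by the left end. Let $l$ be the number which finish on $e$ and last enter it by the left end. Let $h$ be the number which remain on $e$ throughout. Robots cannot pass each other on an edge, so these groups are ordered as described above. Since $G$ is a tree, the set of robots to the left of a staying robot never changes. Thus $(k,l,h)$ is a choice.

The five sums in \eqref{eq:cost} are lower bounds for the travel on $e$ of the staying robots, and of the other robots before their first and after their last visit to $V$. A robot in $A_k\mathbin{\triangle}B_l$ makes these two visits on opposite sides of $e$, so it traverses $e$ between them. This accounts for the last term.

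(b) The plan assigns to each robot which does not stay an \emph{exit vertex} and an \emph{entry vertex} in $V$. These are the end by which it leaves its first edge and the end by which it enters its last. A start or target lying in $V$ serves as its own exit or entry vertex. The path in $G$ between these two vertices contains $e$ exactly when the robot belongs to $A_k\mathbin{\triangle}B_l$. In particular, it uses no edge on which a robot stays.

Choose a continuous function $r:Z\to(0,r_0]$ such that the closed balls of radius $nr$ about the points of $V$ are disjoint stars containing no leaf, and no start or target of a staying robot. The motion has three stages. In the first, the staying robots go to their targets, while the robots leaving an edge by a given end line up, in order, at distances $r,2r,\dots$ from that end. Robots in $V$ do not move. We do this by linear motion in the cell of $a$. The third stage is the reverse of the analogous linear motion from $b$, using entry vertices and keeping the staying robots fixed.

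In the second stage we take the remaining robots from their exit stars to their entry stars, one robot and one edge at a time. Configuration spaces of stars are path connected. So we can rearrange the robots in two adjacent stars until the chosen robot is at the tip of the connecting arm and the facing tip is vacant, and then slide it from tip to tip. A last rearrangement in each star produces the beginning of the third stage. All rearrangements can be taken to be fixed piecewise linear paths, scaled by $r$.

Allotting a fixed time interval to each step gives a continuous family of paths. Their lengths exceed the cost by at most $Cr$, with $C$ independent of $r$ and $(a,b)$. It remains to take $r_0$ small.
\end{proof}

\subsection{Counting ties}
We will use the following observation. A set of triples of nonnegative integers whose entries have total sum at most $4n$ has at most $12n^{3/4}$ elements. Indeed, put $s=\lceil n^{1/4}\rceil$. At most $s^3\le8n^{3/4}$ triples have sum less than $s$, and the set contains at most $4n/s\le4n^{3/4}$ others.

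Fix $(a,b)$ and an inner edge $e$. Let $\mathcal C_0$ be the set of cheapest choices among those with $h=0$, regarded as pairs $(k,l)$ and ordered coordinatewise. Let $\mathcal C_1$ be the set of cheapest choices among those with $h\ge1$. The latter set may be empty.

\begin{lem}\label{lem:ties}
\leavevmode
\begin{enumerate}
\item The set $\mathcal C_0$ has a least element, and every strictly increasing chain in it has at most $12n^{3/4}$ steps.
\item The set $\mathcal C_1$ has at most $12n^{3/4}+1$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $h=0$, the cost is the sum of a function of $k$, a function of $l$, and $-2L|A_k\cap B_l|$. If $k\le k'$ and $l\le l'$, then
\[
|A_k\cap B_l|+|A_{k'}\cap B_{l'}|\ge|A_k\cap B_{l'}|+|A_{k'}\cap B_l|.
\]
So if $(k,l')$ and $(k',l)$ belong to $\mathcal C_0$, then so does $(k,l)$. Hence there is a least element.

Consider a step from $(k,l)$ to $(k',l')$ in a chain. The equality of the two costs reads
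\[
\sum_{k<i\le k'}x_i+\sum_{l<j\le l'}y_j=tL,\qquad t=|A_{k'}\cap B_{l'}|-|A_k\cap B_l|.
\]
Associate to this step the triple $(k'-k,\,l'-l,\,t)$. The $x_i$ and the $y_j$ are strictly increasing, so a later step with the same first two entries has a larger $t$. The triples are therefore distinct. Since $0\le t\le(k'-k)+(l'-l)$, their entries have total sum at most $4n$.

(b) The difference $c=l-k=|A_0|-|B_0|$ is the same for all choices with $h\ge1$. Call an index $i$ \emph{good} if $A_{i-1}=B_{i-1+c}$ and $A_i=B_{i+c}$. The choices with $h\ge1$ correspond to the nonempty intervals $\{k+1,\dots,k+h\}$ of good indices. Enlarging the interval strictly lowers the cost, because $|x-y|<\min(x+y,\,2L-x-y)$ for $x,y\in e$. So the members of $\mathcal C_1$ are maximal intervals, and are pairwise disjoint.

Let $I$ and $I'$ be consecutive members of $\mathcal C_1$, and let $H$ be the set of indices between them. The equality of their costs reads
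\[
\sum_{i\in I}\min(x_i,y_{i+c})+\sum_{i\in H}(x_i+y_{i+c})+\sum_{i\in I'}\max(x_i,y_{i+c})=(|H|+|I'|)L.
\]
Shifting all the indices to the right strictly increases the left side. So each triple $(|I|,|H|,|I'|)$ occurs at most once. The entries of these triples have total sum at most $2n$.
\end{proof}

\begin{prop}\label{prop:l1upper}
For every $\eta>0$,
\[
\GC_\eta(\F,\ell_1)+1\le(2m+1)\big(1+26(m-1)n^{3/4}\big).
\]
\end{prop}

\begin{proof}
We first select a cheapest plan for each $(a,b)$. On a leaf edge, take the choice with the largest $h$. It is cheapest and depends only on the cells. On an inner edge, take the least element of $\mathcal C_0$, unless the members of $\mathcal C_1$ are strictly cheaper. In that case take the member of $\mathcal C_1$ with the least $k$.

Attach three integers to each inner edge: the largest number of steps of a chain in $\mathcal C_0$; the cardinality of $\mathcal C_1$; and an indicator, equal to $1$ if $\mathcal C_1$ is nonempty and has the same cost as $\mathcal C_0$, and to $0$ otherwise. Let $R(a,b)$ be the sum of these integers over all inner edges. By Lemma \ref{lem:ties}, $0\le R\le26(m-1)n^{3/4}$.

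On a product $Z$ of two cells, the costs are finitely many continuous functions. So a small perturbation within $Z$ replaces $\mathcal C_0$ and $\mathcal C_1$ by subsets, and none of our integers can increase. If $R$ is unchanged, then all of them are unchanged. In that case $\mathcal C_1$ is unchanged, and so is the comparison between the costs of $\mathcal C_0$ and $\mathcal C_1$. The least element of $\mathcal C_0$ also survives, since it belongs to every longest chain. Thus the selected plan is locally constant on each level set of $R$ in $Z$. Lemma \ref{lem:plans}(b) then gives a continuous choice of $\eta$-geodesics on this level set. The level sets are semialgebraic, and they are locally closed because $R$ is upper semicontinuous on $Z$. Hence they are ENRs.

Finally, let $D(a,b)\in\{0,\dots,2m\}$ be the number of coordinates of $a$ and $b$ which lie in $V$. It is constant on $Z$, and it is strictly larger at every limit point of $Z$ in $(\F\times\F)\setminus Z$. So the products of cells with a given value of $D$ are open and closed in their union. The level sets of the pair $(D,R)$ form the required partition.
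\end{proof}

\subsection{Configurations with many ties}
We now show that the count in Lemma \ref{lem:ties}(a) has the right order of magnitude, and that the resulting ties force new rules.

\begin{prop}\label{prop:l1lower}
Suppose $m\ge2$, and let $s\ge1$ be an integer with $2s^4\le n$. Then $\GC_+(\F,\ell_1)\ge s^3/16$, and $\GC_+(\F_\eps,\ell_1)\ge s^3/16$ for all sufficiently small $\eps$.
\end{prop}

\begin{proof}
Rescale so that some inner edge is $e=(0,1)$, and fix an irrational $y\in e$. Consider all triples $(p,q,x)$ such that
\[
1\le p,q\le s,\qquad \gcd(p,q)=1,\qquad x\in e,\qquad px+qy\in\Z.
\]
Each coprime pair $(p,q)$ gives exactly $p$ values of $x$. Since $y$ is irrational, $x$ determines $q/p$, so different triples have different values of $x$. Let $M$ be the number of triples. The sum of the inverse squares of the primes is less than $\frac12$, so at least $s^2/2$ pairs are coprime. At least $s^2/4$ of these have $p>s/4$. Hence
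\[
s^3/16\le M\le s^3.
\]

\emph{Step 1: the robots.} To each triple we associate a \emph{block} of $p+q-1$ robots, with $p$ starts near $x$ and $q$ targets near $y$. Exactly one robot of the block, its \emph{link}, has both its start and its target on $e$. From left to right, the $p$ starts belong to
\begin{itemize}
\item $p-1-\lfloor px\rfloor$ robots with targets to the right of $e$, then the link, then $\lfloor px\rfloor$ robots with targets to the left of $e$.
\end{itemize}
From left to right, the $q$ targets belong to
\begin{itemize}
\item $q-1-\lfloor qy\rfloor$ robots starting to the right of $e$, then the link, then $\lfloor qy\rfloor$ robots starting to the left of $e$.
\end{itemize}
Number the blocks $1,\dots,M$ by increasing $x$, and place their groups of targets in the same order. The blocks use at most $s^3(2s-1)<n$ robots. The remaining robots start to the left of $e$ and have targets to its right. They belong to every $A_k\setminus B_l$, so every choice on $e$ has $h=0$. The starts and targets outside $e$ are fixed at distinct points on the prescribed sides.

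\emph{Step 2: the cheapest choices.} We first evaluate \eqref{eq:cost} in the limit where all starts of a block on $e$ are at its point $x$, and all targets on $e$ are at $y$. Up to a constant, the cost of a choice on $e$ is a sum of contributions from the blocks. Suppose that $k$ of the starts and $l$ of the targets of a given block are assigned to the left end. Its contribution is
\[
\Phi(k)+\Psi(l)+\chi.
\]
Here $\chi=1$ if the link leaves and enters by different ends, and $\chi=0$ otherwise. We have $\Phi(0)=0$, and the increments of $\Phi$ are $2x$ for the robots before the link, $2x-1$ for the link, and $2x-2$ for the robots after it. The function $\Psi$ has the same description with $y$ in place of $x$. Writing $\{\cdot\}$ for the fractional part, we find
\[
\Phi(p)=2\{px\}-1,\qquad \Psi(q)=2\{qy\}-1=-\Phi(p),\qquad |\Phi(p)|<1.
\]
If the link leaves by the right end, then $\Phi(k)\ge0$, with equality only for $k=0$. If it leaves by the left end, then $\Phi(k)\ge\Phi(p)$, with equality only for $k=p$. The analogous statements hold for $\Psi$. When $\chi=1$, the contribution is thus at least $1-|\Phi(p)|>0$. When $\chi=0$, it is nonnegative and vanishes exactly at $(0,0)$ and $(p,q)$.

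Consequently there are exactly $M+1$ cheapest choices $c_0,\dots,c_M$. The choice $c_j$ assigns the first $j$ blocks entirely to the left end, and the others entirely to the right end.

\emph{Step 3: a simplex of perturbations.} Spread the starts and the targets slightly, so that they are distinct and in the prescribed order. Translating the starts of a block by $z$ changes its contribution at $(p,q)$ by $2pz$. Fix a small $\theta\in(0,1)$. For $\lambda\in\Delta^M$, translate the starts of block $i$ so that this contribution becomes $\theta(\lambda_{i-1}-\lambda_i)$.

If the spread and $\theta$ are small enough, this defines a continuous map $\iota:\Delta^M\to\F\times\F$ into a single product of cells, and every choice other than $c_0,\dots,c_M$ exceeds the minimum cost by more than $\theta$. Moreover,
\[
\operatorname{cost}(c_j)-\operatorname{cost}(c_0)=\theta(\lambda_0-\lambda_j).
\]

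Take $0<\eta<\theta/(M+1)$, and let $\gamma$ be an $\eta$-geodesic with endpoints $\iota(\lambda)$. By Lemma \ref{lem:plans}, the total distance traveled on $e$ exceeds the minimum cost there by at most $\eta$. Hence $\gamma$ determines one of the choices $c_j$, and
\[
\lambda_j\ge\max_i\lambda_i-\eta/\theta>0.
\]
Each link leaves and enters by the same end of $e$. It cannot visit the other end, since that would add at least $2$ to the distance traveled on $e$. So each link visits exactly one end, and $j$ is the number of links which visit the left end. Visiting a given point is a closed condition on a path, so $j$ is a locally constant function of $\gamma$. Lemma \ref{lem:kkm} gives $\GC_\eta(\F,\ell_1)\ge M$.

\emph{Step 4: passing to $\F_\eps$.} Complete each $c_j$ to a plan, using cheapest choices on the other edges. These do not depend on $\lambda$. Lemma \ref{lem:plans}(b) realizes these $M+1$ plans over $\iota(\Delta^M)$, with error at most $\eta/2$, by a compact family of paths. For small $\eps$, all of these paths lie in $\F_\eps$. Then every $(\eta/2)$-geodesic of $\F_\eps$ with endpoints $\iota(\lambda)$ is an $\eta$-geodesic of $\F$. So Lemma \ref{lem:kkm} also gives $\GC_{\eta/2}(\F_\eps,\ell_1)\ge M$.
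\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:l1}]
For $m=1$, Proposition \ref{prop:l1upper} gives $\GC_+(\F,\ell_1)\le2$. The ordered configuration space of $n\ge3$ points on a star graph has topological complexity $2$ (see \cite{LR}). This proves (a).

The upper bound in (b) follows from Proposition \ref{prop:l1upper}, since
\[
2m+26(2m+1)(m-1)n^{3/4}\le52m^2n^{3/4}.
\]
The upper bound in (c) follows from Lemma \ref{lem:retract} and Proposition \ref{prop:upper}. For both lower bounds, apply Proposition \ref{prop:l1lower} with $s=\lfloor(n/2)^{1/4}\rfloor$. Then $s\ge\frac12(n/2)^{1/4}$, so $s^3/16\ge n^{3/4}/216$.
\end{proof}

\end{document}
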